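\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\CT}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mon}[1]{\langle #1\rangle}
\DeclareMathOperator{\len}{length}

\title{\textbf{The size of convergent presentations of quantum circuits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} For every $n$, the equality of Clifford+$T$ circuits on $n$ qubits is decided by a finite convergent word rewriting system with auxiliary letters. The least size of such a system is doubly exponential: it lies between $2^{\Omega(n2^n)}$ and $2^{O(n4^n)}$, and it exceeds $10^{15}$ for four qubits. In dimension three, any finite convergent $3$-polygraph for these circuits must have essential critical branchings with at most $2^{n-1}$ redexes and $\Omega(n4^n)$ gates. In particular, none has indices of polynomial size. The lower bounds come from the Euler characteristic of arithmetic groups, and the upper bound from the geometry of self-dual lattices.
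\end{quote}

\section*{Outline}

The last paragraph of [Guiraud 2006] asks whether convergent $3$-polygraphs can give canonical representations of quantum circuits. We study this question for the standard universal gate set, Clifford+$T$.

Section~\ref{circuits} introduces these circuits and the word rewriting systems that act on a fixed number of qubits. Section~\ref{traces} recalls $3$-polygraphs, and places both kinds of rewriting in the common setting of traces. These two sections contain no new result.

Section~\ref{essential} defines the essential critical branchings of a system and states the two main results. Theorem~\ref{words} shows that convergent word rewriting is possible on any number of qubits, at a cost that is necessarily doubly exponential. Theorem~\ref{polygraphs} answers the question on $3$-polygraphs negatively when the indices of the essential branchings have polynomial size. Without this hypothesis, the question remains open.

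Section~\ref{technique} bounds the number of essential branchings from below by an Euler characteristic. Section~\ref{lower} estimates this characteristic for Clifford+$T$ circuits and deduces the lower bounds. Section~\ref{upper} builds the convergent systems. Finally, section~\ref{example} shows by an example that, without a hypothesis on indices, convergence puts no such constraint on the homology of a group.

\section{Quantum circuits and word rewriting}\label{circuits}

Let $\omega=e^{i\pi/4}$, $\Or=\Z[\omega]$ and $\D=\Or[1/2]=\Z[1/\sqrt2,i]$. The \emph{Clifford+$T$ gates} are the one-qubit operators
\[
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\0&\omega\end{pmatrix},
\]
together with the controlled negation and the exchange of two adjacent qubits. On $n$ qubits, they generate a group $G_n$ of unitary matrices. Throughout the paper,
\[
N=2^n,\qquad r=N/2.
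\]
We use the following result of [Giles Selinger 2013].

\begin{thm}[Giles, Selinger]\label{GS}
For $n\geq1$, the group $G_n$ has index at most $8$ in $U_N(\D)$. For $n\geq4$, it is equal to $SU_N(\D)$.
\end{thm}

A circuit can be written as a word in the gates. Recall that a rewriting system is \emph{convergent} when it is terminating and confluent. Convergence often requires extra generators, so we allow them freely. We even allow several letters to denote the same matrix.

\begin{defn}
A \emph{convergent calculus} for $G_n$ is a finite convergent word rewriting system such that $G_n$ is a retract of the monoid it presents. Its \emph{size} is the number of its letters plus the total length of its distinct left-hand sides.
\end{defn}

Every finite convergent presentation of $G_n$, on any generating set, is a convergent calculus. More generally, suppose that the alphabet of a finite convergent system contains the gates, that each letter denotes an element of $G_n$, and that the rules are sound. If two words in the gates have the same normal form whenever they denote the same matrix, then the system is a convergent calculus. Conversely, any convergent calculus takes this form after one letter and one rule are added for each gate.

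For one qubit, a simple normal form is given in [Matsumoto Amano 2008]. For two qubits, complete relations are given in [Bian Selinger 2023]. Completeness proofs for circuits can use normalisation functions in place of convergent systems, as in [Bian Feng 2026]. The results below show that there can be a very large price for insisting on convergence.

It is useful to keep the classical case in mind. The reversible Boolean functions on $n$ bits form the symmetric group on $N$ points. On its Coxeter generators, this group has a convergent presentation of size $O(N^3)$ [Le Chenadec 1986], which is singly exponential in $n$.

\section{Three-dimensional polygraphs and traces}\label{traces}

We use the terminology of [Guiraud 2006]. A \emph{product category} is a strict monoidal category whose objects are the natural numbers under addition. A \emph{$3$-polygraph} $(\Sigma,R)$, a notion from [Burroni 1993], consists of a signature $\Sigma$ and a family $R$ of rules between parallel arrows of the free product category $\mon\Sigma$. The rules apply in any context, modulo the exchange relations.

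With the tensor product of matrices, the groups $G_n$ form a product category $\CT$. Here $G_0$ is trivial, and there is no arrow $m\to n$ for $m\neq n$. We say that $(\Sigma,R)$ \emph{computes} $\CT$ when $\CT$ is a retract of the product category $\mon\Sigma/R$. Every presentation of $\CT$ has this property.

A \emph{trace monoid} is a quotient of a free monoid in which some pairs of distinct letters are made to commute; see [Diekert 1990]. Its elements are called \emph{traces}. Words are the special case with no commutation.

\begin{lem}\label{totraces}
If a finite convergent $3$-polygraph computes $\CT$, then its restriction to $n$ wires is a finite convergent rewriting system on traces, and $G_n$ is a retract of the monoid presented by this system.
\end{lem}

\begin{proof}
There is a functor from $\mon\Sigma$ to $\CT$ that is the identity on objects. Hence each operator $\varphi$ has as many inputs as outputs; write $|\varphi|$ for this number. The monoid $\mon\Sigma(n,n)$ is generated by the letters
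\[
(\varphi,i)=i\otimes\varphi\otimes(n-i-|\varphi|),\qquad 0\leq i\leq n-|\varphi|,
\]
subject to the exchange relations. These say that $(\varphi,i)$ and $(\psi,j)$ commute when $i+|\varphi|\leq j$. Each rule gives one rule on traces for each of its possible positions. The retraction restricts to the arrows $n\to n$.
\end{proof}

We identify a trace $w$ with the poset of its occurrences of letters. The order is generated by putting an occurrence below any later one whose letter is the same or does not commute with it. The factorisations $w=u_1\cdots u_k$ into non-empty traces then correspond to the monotone surjections from $w$ to $\{1,\dots,k\}$. The occurrences of factors of $w$ are its convex subsets.

A \emph{redex} of $w$ will mean an occurrence of a left-hand side that is minimal for inclusion. Redexes are non-empty in a terminating system. A factor of $w$ is reducible if and only if it contains a redex.

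In a word, the union of two overlapping redexes is a factor. In a circuit, this can fail. Two redexes may overlap on some wires while, on other wires, a subcircuit lies after the first redex and before the second. This subcircuit is called an \emph{index} in [Guiraud Malbos 2009]. Indices are the reason why a finite $3$-polygraph can have infinitely many critical branchings. In the examples of [Lafont 2003] and [Guiraud 2006], all but finitely many of these branchings are redundant.

\section{Essential critical branchings}\label{essential}

We need to count the non-redundant critical branchings with any number of redexes. A homological definition is convenient. Let us fix a convergent rewriting system on traces.

\begin{defn}
For a trace $w$, let $K_k(w)$ be the $\Q$-vector space whose basis consists of the factorisations $[u_1|\cdots|u_k]$ of $w$ into $k$ non-empty irreducible traces. Put
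\[
d[u_1|\cdots|u_k]=\sum_{i=1}^{k-1}(-1)^i[u_1|\cdots|u_iu_{i+1}|\cdots|u_k],
\]
where a term is zero if $u_iu_{i+1}$ is reducible. The trace $w$ is \emph{essential of degree $k$} if $H_k(K(w))\neq0$. We write
\[
e_k=\sum_w\dim H_k(K(w)),
\]
which may be infinite. The empty trace gives $e_0=1$.
\end{defn}

For a set $S$ of redexes of $w$, consider the preorder generated by the order of $w$ and by making the elements of each member of $S$ equivalent. Let $w/S$ be the associated poset. The proof of the next lemma follows the idea of Taylor's resolution of a monomial ideal.

\begin{lem}\label{taylor}
The dimension of $H_k(K(w))$ is at most the number of sets $S$ of redexes such that $w/S$ is an antichain with $k-|S|$ elements.
\end{lem}

\begin{proof}
We may assume that $w$ is non-empty. For a non-empty finite poset $P$, let $B_k(P)$ have as basis the monotone surjections $P\to\{1,\dots,k\}$. The differential is the alternating sum of the ways to merge two consecutive fibres.

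Such a surjection is a chain of $k-1$ non-empty proper lower sets of $P$. Thus $B(P)$ is, up to a sign and a shift by two, the augmented chain complex of the poset of these lower sets. If $P$ is an antichain, this poset is the boundary of a simplex, so $B(P)$ has homology $\Q$, concentrated in degree $|P|$. Otherwise, the set $P_0$ of minimal elements is a non-empty proper lower set. The inclusions $I\supseteq I\cap P_0\subseteq P_0$ contract the poset, and $B(P)$ is acyclic.

The surjections from $w$ that are constant on each member of $S$ span a subcomplex of $B(w)$, equal to $B(w/S)$. There is an exact sequence of complexes
\[
\cdots\to\bigoplus_{|S|=2}B(w/S)\to\bigoplus_{|S|=1}B(w/S)\to B(w)\to K(w)\to0.
\]
Indeed, fix a surjection. If it is constant on no redex, it occurs only in the last two terms. Otherwise, it contributes the augmented chain complex of the simplex whose vertices are the redexes on which it is constant. The long exact homology sequences give
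\[
\dim H_k(K(w))\leq\sum_S\dim H_{k-|S|}(B(w/S)),
\]
and the first part of the proof evaluates the right-hand side.
\end{proof}

The poset $w/S$ has one element exactly when every factorisation of $w$ into two non-empty traces cuts a member of $S$. This is the minimality condition for a critical branching. Hence an essential trace of degree $k$ is made of single letters and critical branchings, placed side by side, with at most $k$ single letters and redexes in total. Its remaining letters belong to indices.

\begin{cor}\label{count}
For a convergent word rewriting system of size $s\geq2$ and for $d\geq2$, one has $e_0+\dots+e_d\leq2s^{d-1}$.
\end{cor}

\begin{proof}
Let $a$ be the number of letters and $L=s-a$ the total length of the left-hand sides. For a non-empty word $w$, the poset $w/S$ is a chain. If it is also an antichain, it has one element, so $|S|=k-1$ in lemma~\ref{taylor}. For $k=1$, the word $w$ is a letter, and $e_1\leq a$.

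For $k\geq2$, the members of $S$ are intervals, none of which contains another. They cover $w$, and each one after the first overlaps the preceding one. The pair $(w,S)$ is determined by the successive left-hand sides and the lengths of the overlaps. This gives at most $L$ choices for each redex, so $e_k\leq L^{k-1}$. The sum is therefore at most $1+s+\dots+s^{d-1}$.
\end{proof}

\begin{defn}
A convergent $3$-polygraph whose operators preserve the number of wires has \emph{polynomial indices} if there is a polynomial $p$ such that every essential circuit of degree $k$ on $n$ wires has at most $k\,p(n)$ gates.
\end{defn}

Here, and below, a gate of a circuit is an occurrence of any operator of the signature. By lemma~\ref{taylor}, the condition holds for a finite polygraph whose critical branchings, with any number of redexes, are covered by these redexes. It also holds whenever the normal forms on $n$ wires have polynomial size, as for the $3$-polygraph of permutations, since an essential circuit of degree $k$ is a product of $k$ normal forms. The condition is in the spirit of the finite indexation of [Guiraud Malbos 2009], but that notion concerns only branchings with two redexes.

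We can now state the main results.

\begin{thm}\label{words}
For every $n\geq1$, the group $G_n$ has a convergent calculus whose rules have length at most two on each side. The least size $s(n)$ of any convergent calculus for $G_n$ satisfies
\[
(n-O(1))\,2^{n+1}\ \leq\ \log_2s(n)\ \leq\ O(n4^n).
\]
Moreover, $s(4)>10^{15}$ and $s(5)>10^{49}$.
\end{thm}

\begin{thm}\label{polygraphs}
Suppose that a finite convergent $3$-polygraph computes $\CT$. Then there is a constant $c>0$ such that, for every large $n$, some essential circuit on $n$ wires has degree at most $2^{n-1}$ and at least $c\,n4^n$ gates. In particular, Clifford+$T$ circuits have no presentation by a finite convergent $3$-polygraph with polynomial indices.
\end{thm}

The lower bounds are proved in section~\ref{lower}, with the method of section~\ref{technique}. The existence statement and the upper bound are proved in section~\ref{upper}.

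\section{Lower bounds from the Euler characteristic}\label{technique}

The critical branchings of a convergent word rewriting system generate a resolution of the monoid it presents [Anick 1986, Squier 1987, Brown 1992]. The next proposition adapts the resulting inequality to traces. Low-degree homology has been used in [Malbos Mimram 2016] and [Ikebuchi 2022] to bound the number of equations of a theory. Here the degree will grow with the number of qubits, and the bound will be specific to convergent systems.

\begin{prop}\label{homology}
Let $M$ be the monoid presented by a convergent rewriting system on traces, and let $V$ be a non-zero finite-dimensional right $\Q M$-module. Then
\[
\dim H_k(M;V)\leq e_k\dim V.
\]
\end{prop}

\begin{proof}
Let $\succ$ be the transitive relation on traces generated by reduction and by passage to a proper factor. It is well-founded. Indeed, an infinite descending chain would contain infinitely many reductions, since the other steps shorten the trace. Restoring the deleted contexts would give an infinite reduction path. Extend $\succ$ to a well-order.

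Identify the elements of $M$ with the irreducible traces. The normalised bar complex computing $H_*(M;V)$ is spanned by the elements $v\otimes[u_1|\cdots|u_k]$, where the $u_i$ are non-empty and irreducible. The boundary of such an element is
\[
vu_1\otimes[u_2|\cdots|u_k]
+\sum_{i=1}^{k-1}(-1)^iv\otimes[\cdots|\mathrm{nf}(u_iu_{i+1})|\cdots]
+(-1)^kv\otimes[u_1|\cdots|u_{k-1}],
\]
where $\mathrm{nf}$ is the normal form and a term with an empty entry is zero.

Give this element the weight $w=u_1\cdots u_k$, the product being taken in the trace monoid. The terms of the sum for which $u_iu_{i+1}$ is irreducible have weight $w$. All the other terms of the boundary have smaller weight. Thus the weights define a well-ordered filtration whose successive quotients are the complexes $V\otimes K(w)$. The inequality follows by transfinite induction, using long exact sequences at successor steps and direct limits at limit steps.
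\end{proof}

Suppose that a group $G$ has a subgroup $\Gamma$ of finite index with a finite classifying complex. Its \emph{Euler characteristic} is the rational number $\chi(G)=\chi(\Gamma)/[G:\Gamma]$.

\begin{thm}\label{euler}
Suppose that this classifying complex has dimension $d$, and that $G$ is a retract of the monoid presented by a convergent rewriting system on traces. Then
\[
|\chi(G)|\leq e_0+e_1+\dots+e_d.
\]
\end{thm}

\begin{proof}
Let $M$ be the monoid, and let it act on $V=\Q[\Gamma\backslash G]$ through the retraction. Then $H_k(G;V)$ is a direct summand of $H_k(M;V)$. By Shapiro's lemma, it is isomorphic to $H_k(\Gamma;\Q)$. Proposition~\ref{homology} gives $\dim H_k(\Gamma;\Q)\leq[G:\Gamma]\,e_k$. Sum over $k\leq d$ and divide by $[G:\Gamma]$.
\end{proof}

\section{Application: lower bounds for Clifford+$T$ circuits}\label{lower}

\subsection{The Euler characteristic of $G_n$}

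Euler characteristics of one-qubit groups are used in [Ingalls et al.\ 2021] to study their generators. The growth of covolumes with the rank is used in [Mohammadi Salehi Golsefidy 2012] to exclude vertex-transitive actions on buildings. We need the same kind of estimate.

\begin{prop}\label{chi}
For $n\geq4$, the group $G_n$ has a subgroup of finite index with a finite classifying complex of dimension $r$, and
\begin{equation}\label{estimate}
|\chi(G_n)|>3^{-r}\;2^{(9N^2-10)/4}\left(\prod_{j=1}^{N-1}\frac{j!}{(2\pi)^{j+1}}\right)^{2}.
\end{equation}
\end{prop}

\begin{proof}
Let $F=\Q(\sqrt2)$ and $E=\Q(\omega)$. Their discriminants are $D_F=8$ and $D_E=256$. The only finite place of $F$ that ramifies in $E$ is the place $v$ above $2$, whose residue field has two elements.

Let $\mathbf G$ be the special unitary group over $F$ of the standard Hermitian form on $E^N$. It is simply connected, and compact at both real places. At a finite place $w\neq v$, the stabiliser of the standard lattice is a hyperspecial parahoric subgroup. By theorem~\ref{GS}, $G_n$ consists of the elements of $\mathbf G(F)$ that lie in all these subgroups. It is therefore a principal $S$-arithmetic group, with $S$ made of $v$ and the real places. It is discrete and cocompact in $\mathbf G(F_v)$.

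Hermitian forms over $E_v/F_v$ are classified by their dimension and their determinant modulo norms. Since $r$ is even, the standard form is a sum of $r$ hyperbolic planes. Hence $\mathbf G$ is quasi-split at $v$, and its Bruhat-Tits building has dimension $r$. Since $E_v/F_v$ is ramified, $\mathbf G$ is residually split at $v$, so each panel lies in three chambers. A torsion-free subgroup of finite index in $G_n$ acts freely and cocompactly on this contractible building. This proves the first assertion.

Let $\mu$ be the covolume of $G_n$ for the Haar measure that gives volume $1$ to an Iwahori subgroup. Let $W(t)$ be the growth series of the affine Weyl group. The computation of the Euler-Poincar\'e measure in [Serre 1971, \S3] gives
\[
|\chi(G_n)|=\frac{\mu}{W(1/2)}.
\]
By [Bott 1956], if $m_1,\dots,m_r\geq1$ are the exponents of the finite Weyl group, then
\[
W(t)=\prod_{i=1}^r\frac{1+t+\dots+t^{m_i}}{1-t^{m_i}}.
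\]
Each factor is at most $3$ for $t=1/2$, so $W(1/2)\leq3^r$.

For the present group, the volume formula of [Prasad 1989, theorem 3.7] reads
\[
\mu=D_F^{(N^2-1)/2}\left(\frac{D_E}{D_F^2}\right)^{(N-2)(N+1)/4}
\left(\prod_{j=1}^{N-1}\frac{j!}{(2\pi)^{j+1}}\right)^{2}\ \prod_{w\text{ finite}}\eps_w,
\]
the Tamagawa number being $1$. If $w\neq v$ has a residue field with $q$ elements, then $\eps_w=q^{N^2-1}/|\mathbf G(\mathbb F_q)|$. Its inverse is $\prod_{j=2}^N(1-q^{-j})$ when $w$ splits and $\prod_{j=2}^N(1-(-q)^{-j})$ when $w$ is inert. In both cases, $\eps_w>1$.

At $v$, the reductive quotient of an Iwahori subgroup is a split torus of dimension $r$, and that of a special parahoric subgroup has dimension $r(2r+1)$. The corresponding factor is
\[
\eps_v=\frac{2^{(r+r(2r+1))/2}}{(2-1)^r}=2^{N(N+2)/4}.
\]
The powers of $2$ supplied by the discriminants and by $\eps_v$ have total exponent
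\[
\frac{3(N^2-1)}2+\frac{(N-2)(N+1)}2+\frac{N(N+2)}4=\frac{9N^2-10}4.
\]
This proves \eqref{estimate}.
\end{proof}

Stirling's formula gives $\sum_{j<N}\log_2j!=\frac12N^2\log_2N-O(N^2)$. Consequently,
\begin{equation}\label{asymptotic}
\log_2|\chi(G_n)|\geq(n-O(1))\,4^n.
\end{equation}

\subsection{Word rewriting systems}

\begin{proof}[Proof of the lower bounds of theorem~\ref{words}]
Let $s$ be the size of a convergent calculus for $G_n$, with $n\geq4$. Proposition~\ref{chi}, theorem~\ref{euler} and corollary~\ref{count} give
\[
2s^{r-1}\geq|\chi(G_n)|.
\]
With \eqref{asymptotic}, this is the asymptotic bound. The decimal logarithm of the right-hand side of \eqref{estimate} is $107.2\ldots$ for $N=16$ and $743.2\ldots$ for $N=32$. Thus $2s(4)^7>10^{107}$ and $2s(5)^{15}>10^{743}$, which give the numerical bounds.
\end{proof}

\begin{cor}
If a family of convergent calculi for the groups $G_n$ has polynomially many letters, for instance if its letters are the gates, then its longest left-hand sides have length $\Omega(n2^n/\log n)$.
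\end{cor}

\begin{proof}
With $a\geq2$ letters and left-hand sides of length at most $\ell$, the size is at most $a+2\ell a^\ell$.
\end{proof}

\subsection{Three-dimensional polygraphs}

\begin{proof}[Proof of theorem~\ref{polygraphs}]
Let $m$ bound the number of wires of the operators, and let $\ell$ bound the number of gates of the left-hand sides. Fix $n\geq4$, and consider the system on traces of lemma~\ref{totraces}.

We first count the circuits with $p$ gates. Represent such a circuit by a word $(\varphi_1,i_1)\cdots(\varphi_p,i_p)$ whose sequence of positions is lexicographically least. Then $i_{t+1}\geq i_t-m$, since otherwise the two letters would commute and could be exchanged. The integers $i_t+t(m+1)$ therefore form a strictly increasing sequence in $\{0,\dots,n+p(m+1)\}$. This leaves at most $|\Sigma|^p\,2^{n+1+p(m+1)}$ circuits. Hence there is a constant $C\geq2$, independent of $n$, such that at most $2^{n+1}C^{\lambda+1}$ circuits have at most $\lambda$ gates.

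Suppose that all essential circuits of degree at most $r$ have at most $\lambda$ gates. Each has at most $(\lambda+1)^\ell$ subsets of size at most $\ell$, and thus at most $(\lambda+1)^{\ell r}$ sets of at most $r$ redexes. By theorem~\ref{euler} and lemma~\ref{taylor},
\[
|\chi(G_n)|\leq2^{n+1}C^{\lambda+1}(\lambda+1)^{\ell r}.
\]
If $\lambda\leq n4^n$, the logarithm of the last factor is $O(n2^n)$. Inequality \eqref{asymptotic} then gives $\lambda\log_2C\geq(1-o(1))\,n4^n$. This proves the first assertion. Polynomial indices would allow $\lambda=2^{n-1}n^{O(1)}$, which is too small.
\end{proof}

\section{A convergent calculus on $n$ qubits}\label{upper}

This section completes the proof of theorem~\ref{words}. A circuit is seen as a path of Hermitian lattices, and the rules straighten this path. Lattices and their neighbours are used for circuit synthesis in [Kliuchnikov Sch\"onnenbeck 2024]. Locally defined normal paths in buildings appear in [\'Swi\k{a}tkowski 2006], and the rules below follow the greedy pattern of Garside theory; see [Dehornoy Guiraud 2016]. We give a direct proof of convergence, followed by an estimate of the size.

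\subsection{Straight paths of lattices}

The ring $\Or$ is principal. Put $\xi=1-\omega$. Then $\bar\xi$ is a unit multiple of $\xi$, the field $\Or/\xi\Or$ has two elements, and $\D=\Or[1/\xi]$.

A \emph{lattice} is a finitely generated $\Or$-submodule $A$ of $\D^N$ that spans $\D^N$ over $\D$. Its dual is $A^*=\{x\mid\langle x,A\rangle\subseteq\Or\}$. Duality reverses inclusions, exchanges sums and intersections, and satisfies $(\xi A)^*=\xi^{-1}A^*$. In particular, an inclusion between self-dual lattices is an equality. From now on, the letters $A$, $B$ and $C$ denote self-dual lattices.

We say that $A$ and $B$ are \emph{adjacent} when $\xi A\subseteq B$. By duality, this is equivalent to $\xi B\subseteq A$. Each lattice is adjacent to itself. Define the \emph{first step from $A$ to $C$} by
\[
g(A,C)=\xi A+(\xi^{-1}A\cap C)=\xi^{-1}A\cap(\xi A+C).
\]
The two expressions are equal by the modular law, and they are dual to each other. So $g(A,C)$ is self-dual and adjacent to $A$. It equals $C$ when $C$ is adjacent to $A$. For any $B$ adjacent to $A$, the second expression gives
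\begin{equation}\label{criterion}
B=g(A,C)\quad\Longleftrightarrow\quad B\subseteq\xi A+C.
\end{equation}

A \emph{path} is a sequence $(A_0,\dots,A_m)$ of self-dual lattices in which consecutive terms are adjacent. It is \emph{straight} if $A_j=g(A_{j-1},A_{j+1})$ for $0<j<m$.

\begin{lem}\label{straight}
A straight path satisfies $A_j=g(A_{j-1},A_m)$ for $0<j\leq m$.
\end{lem}

\begin{proof}
The case $j=m$ is clear. By descending induction and \eqref{criterion},
\[
A_j\subseteq\xi A_{j-1}+A_{j+1}\subseteq\xi A_{j-1}+A_m+\xi A_j.
\]
By iteration, the last term can be replaced by $\xi^eA_j$ for any $e\geq1$. This term is contained in $A_m$ for large $e$, and \eqref{criterion} applies.
\end{proof}

Let $\delta(A,B)$ be the length of the $\Or$-module $B/(A\cap B)\cong(A+B)/A$. It is zero only if $A=B$. One has
\begin{equation}\label{triangle}
\delta(A,C)\leq\len\frac{C}{B\cap C}+\len\frac{B\cap C}{A\cap B\cap C}\leq\delta(B,C)+\delta(A,B).
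\end{equation}
The first inequality is an equality exactly when $A\cap C\subseteq B$. The second is an equality exactly when $B=(A\cap B)+(B\cap C)$. Both conditions hold for $B=g(A,C)$.

Moreover, $g(A,C)=A$ implies $A\subseteq\xi A+C$, and hence $A=C$ by iteration. Thus, as long as $A\neq C$, replacing $A$ by $g(A,C)$ decreases $\delta(A,C)$. Any two self-dual lattices are therefore joined by a path.

\begin{lem}\label{progress}
Let $(A,B,C)$ be a path and $B'=g(A,C)$. Then $(A,B',C)$ is a path, and
\[
\delta(A,B')+\delta(B',C)\leq\delta(A,B)+\delta(B,C).
\]
If this is an equality and $B'\neq B$, then $\delta(A,B')>\delta(A,B)$.
\end{lem}

\begin{proof}
Since $\xi C\subseteq B\subseteq\xi^{-1}A$, one has $\xi C\subseteq B'$, so $B'$ is adjacent to $C$. The left-hand side of the inequality is $\delta(A,C)$, so the inequality is \eqref{triangle}.

In the case of equality, $B=(A\cap B)+(B\cap C)$. Since $B\cap C\subseteq\xi^{-1}A\cap C\subseteq B'$, we get $A+B\subseteq A+B'$. If this inclusion is strict, then $\delta(A,B')>\delta(A,B)$. Otherwise, duality gives $A\cap B=A\cap B'$. Then $B\subseteq B'$, and $B=B'$.
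\end{proof}

\begin{lem}\label{finite}
The group $G_n$ has $2^{O(n4^n)}$ orbits of self-dual lattices. Each such lattice has $2^{O(4^n)}$ adjacent lattices, and its stabiliser has order $2^{O(4^n)}$.
\end{lem}

\begin{proof}
Put $d=4N$ and $b(x,y)=\frac14\mathrm{Tr}_{\Q(\omega)/\Q}\langle x,y\rangle$. For the analogous form on $\Or$, the basis $1,\omega,\omega^2,\omega^3$ is orthonormal. It follows that $b$ is positive definite and that the $b$-dual of a lattice is its Hermitian dual. So each self-dual lattice is an integral unimodular $\Z$-lattice of rank $d$, on which $\omega$ acts by an isometry.

A Korkine-Zolotarev basis $f_1,\dots,f_d$ of such a lattice satisfies $\prod_i|f_i|^2\leq d^{2d}$ [Lagarias Lenstra Schnorr 1990]. There are at most $d^{2d^2}$ choices for the positive integers $|f_i|^2$. Once they are fixed, each of the integers $b(f_i,f_j)$ and $b(f_i,\omega f_j)$ has at most $3|f_i||f_j|$ possible values. Altogether, this makes at most $9^{d^2}d^{6d^2}$ choices.

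These integers determine the form $b$ and the action of $\omega$, hence the Hermitian lattice up to isometry. An isometry between two lattices extends to an element of $U_N(\D)$, in which $G_n$ has index at most $8$. This bounds the number of orbits.

A lattice adjacent to $A$ is determined by $N$ generators of its image in $\xi^{-1}A/\xi A$, a set with $4^N$ elements. Finally, the stabiliser of $A$ is a finite subgroup of $GL_d(\Z)$. By Minkowski's lemma, it embeds in $GL_d(\Z/3\Z)$.
\end{proof}

\subsection{The rewriting system}

Choose representatives $L_1=\Or^N,L_2,\dots,L_h$ of the orbits. The \emph{letters} are the triples $(i,\alpha,j)$, with $\alpha\in G_n$, such that $\alpha L_j$ is adjacent to $L_i$. The triples $(i,1,i)$ are excluded, and stand for the empty word.

For each $i$ and each $B\neq L_i$ adjacent to $L_i$, fix one letter $\sigma(i,B)=(i,\gamma,l)$ with $\gamma L_l=B$. These letters are called \emph{distinguished}. For each two-letter word $(i,\alpha,j)(j,\beta,k)$, there are two cases.
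\begin{enumerate}
\item If $\alpha\beta L_k$ is adjacent to $L_i$, take the rule
\[
(i,\alpha,j)(j,\beta,k)\to(i,\alpha\beta,k).
\]
\item Otherwise, let $(i,\gamma,l)=\sigma\big(i,g(L_i,\alpha\beta L_k)\big)$. Take the rule
\[
(i,\alpha,j)(j,\beta,k)\to(i,\gamma,l)(l,\gamma^{-1}\alpha\beta,k),
\]
unless its two sides are equal. The last triple is a letter by lemma~\ref{progress}.
\end{enumerate}

\begin{prop}
This system is a convergent calculus for $G_n$, of size $2^{O(n4^n)}$.
\end{prop}

\begin{proof}
The bound on the size follows from lemma~\ref{finite}. Call a word \emph{composable} if it has the form
\[
(i_0,\alpha_1,i_1)(i_1,\alpha_2,i_2)\cdots(i_{m-1},\alpha_m,i_m).
\]
Its \emph{value} is $(i_0,\alpha_1\cdots\alpha_m,i_m)$, and its path is given by $A_j=\alpha_1\cdots\alpha_jL_{i_j}$. The empty word represents each value $(i,1,i)$. The rules preserve values.

\smallskip
\emph{Termination.} Rules of the first kind shorten words. Rules of the second kind preserve the length and the decomposition into maximal composable factors. So it is enough to show that they terminate on a composable word.

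Such a rule replaces one lattice $A_j$ by $g(A_{j-1},A_{j+1})$ and leaves the others fixed. Consider the sequence of the numbers $\delta(A_{t-1},A_t)$. If the path changes, lemma~\ref{progress} shows that either the sum of this sequence decreases, or the sum is unchanged and the sequence increases lexicographically. This can happen only finitely often. If the path does not change, the $j$th letter becomes distinguished, and the preceding letters are unchanged. The binary sequence that records the distinguished letters then increases lexicographically, so only finitely many such steps can occur in succession.

\smallskip
\emph{Confluence.} We claim that an irreducible composable word is determined by its value. The value gives $A_0$ and the last lattice $A_m$. For $m\leq1$, these lattices are adjacent, and the value gives the word.

Let $m\geq2$. The path is straight, and $A_{j-1}$ is never adjacent to $A_{j+1}$. In particular, consecutive lattices are distinct. By lemma~\ref{straight}, the path is obtained by iterating $A\mapsto g(A,A_m)$ from $A_0$. Since this map fixes $A_m$, the path ends the first time it reaches $A_m$. Thus $A_0$ and $A_m$ are not adjacent, and they determine the path. Every letter but the last is distinguished, so the path determines these letters in turn. The value then determines the last letter. This proves the claim.

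Every critical branching has a composable word of length three as its source. By the claim and by termination, it is confluent. Newman's lemma gives confluence.

\smallskip
\emph{Retraction.} Sending $(i,\alpha,j)$ to $\alpha$ defines a morphism from the presented monoid to $G_n$. For $\alpha\in G_n$, a path from $L_1$ to $\alpha L_1$ gives a composable word of value $(1,\alpha,1)$. By the claim, the class of this word depends only on $\alpha$, and it is multiplicative in $\alpha$. This is the required section.
\end{proof}

This ends the proof of theorem~\ref{words}.

\section{A convergent system with unbounded indices}\label{example}

It is shown in [Guiraud Malbos 2009] that a finite convergent $3$-polygraph need not have finite derivation type. Their example creates and destroys wires. One could hope that indices are harmless for invertible gates that preserve the wires, as quantum gates do. The following variant of the construction of [Stallings 1963] shows that they are not.

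\begin{prop}\label{wild}
There is a finite convergent rewriting system on traces, whose letters are gates placed on three wires, that presents a group $\Gamma$ with $\dim H_3(\Gamma;\Q)=\infty$. Its essential traces of degree three have unbounded size.
\end{prop}

\begin{proof}
\emph{The group.} Consider the right-angled Artin group
\[
P=\langle a,b,x,y,t\mid[x,y],[x,a],[b,y],[b,a],[t,x],[t,y]\rangle.
\]
Its subgroup $P'=\langle b,x\rangle\times\langle a,y\rangle$ is a product of two free groups. Let $J$ be the kernel of the morphism $P'\to\Z$ that sends $x,y$ to $1$ and $a,b$ to $0$. Let $\Gamma$ be the HNN extension of $P$ by a letter $z$ that commutes with $J$.

The Mayer-Vietoris sequence maps $H_3(\Gamma;\Q)$ onto $H_2(J;\Q)=H_2(P';\Lambda)$, where $\Lambda=\Q[\Z]$. The first homology of each of the two free factors with coefficients in $\Lambda$ is isomorphic to $\Lambda$. By the K\"unneth formula over $\Lambda$, the space $H_2(P';\Lambda)$ contains a copy of $\Lambda$. Hence $H_3(\Gamma;\Q)$ has infinite dimension.

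\smallskip
\emph{The system.} Let $\eps$ and $\eta$ range over $\{1,-1\}$. Put $b_\eps=tb^\eps$ and $u_\eps=z^\eps t^{-1}$. The letters occupy the following wires:
\[
\begin{array}{c|cccccc}
\text{letter}&x^\eps&t^\eps&y^\eps&b_\eps&a^\eps&z^\eps,\ u_\eps\\\hline
\text{wires}&1&2&3&1,2&2,3&1,2,3
\end{array}
\]
Letters on disjoint wires commute. The rules are $s^\eps s^{-\eps}\to1$ for $s\in\{x,y,t,a,z\}$, together with
\begin{align*}
b_\eps t^{-1}b_{-\eps}&\to t,&
a^\eta t^{-1}b_\eps&\to t^{-1}b_\eps a^\eta,&
z^\eps u_{-\eps}&\to t^{-1},\\
z^\eps t^{-1}&\to u_\eps,&
z^\eps a^\eta&\to a^\eta z^\eps,&
z^\eps y^\eta&\to y^\eta x^{-\eta}z^\eps x^\eta,\\
u_\eps t&\to z^\eps,&
u_\eps b_\eta&\to t^{-1}b_\eta z^\eps,&
u_\eps x^\eta&\to x^\eta y^{-\eta}u_\eps y^\eta.
\end{align*}
All these relations hold in $\Gamma$, and the letters generate $\Gamma$ as a monoid. It is enough to prove termination, and that distinct irreducible traces denote distinct elements. Call $z^\eps$ and $u_\eps$ \emph{walls}. They cut a trace into \emph{segments}.

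\smallskip
\emph{Termination.} Along a reduction path, the number of walls is eventually constant. We treat the segments from right to left, each with the wall on its left, if there is one. By induction, the current segment eventually receives no more letters from the right. Its number of letters on wire $2$ then cannot increase, and it is eventually constant. From then on, the wall does not change.

If the wall is $z^\eps$, its only remaining rule decreases the number of letters $y^{\pm1}$ in the segment. If it is $u_\eps$, its only remaining rule decreases the number of letters $x^{\pm1}$. The rules inside the segment do not increase these numbers. They terminate too, since each one shortens the segment or moves a letter $b_\eps$ before a letter $a^\eta$.

\smallskip
\emph{Traces without walls.} In an irreducible trace without walls, replace each $b_\eps$ by $tb^\eps$, and collect the consecutive powers of $t$ on wire $2$. This gives a word in the generators of $P$. In its subsequence of letters $a,b,t$ and their inverses, no $a^{\pm1}$ is immediately followed by $b^{\pm1}$.

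This word is reduced in $P$: it contains no pair of inverse letters separated only by letters that commute with them. For $x$, $y$ and $t$, this follows from the cancellation rules. For $a$ and $b$, a shortest such pair would give one of the factors $a^\eta t^{-1}b_\eps$, $a^\eps a^{-\eps}$ or $b_\eps t^{-1}b_{-\eps}$ in the trace.

Two reduced words for the same element of $P$ differ by commutations. So the element determines the subsequences on $\{b,x\}$, $\{a,y\}$, $\{a,t\}$ and $\{b,t\}$. The last two determine the subsequence on $\{a,b,t\}$, by the ordering condition above. Hence the element determines the sequence of letters on each wire, and therefore the trace.

\smallskip
\emph{General traces.} Replace each $u_\eps$ by $z^\eps t^{-1}$. An irreducible trace becomes $p_0z^{\eps_1}p_1\cdots z^{\eps_m}p_m$, where the $p_i$ are irreducible traces without walls. For $i\geq1$, write the element $p_i$ as $h_iq_i$, where $h_i$ is the largest prefix of its reduced word, up to commutation, that lies in $P'$. Then $q_i$ is the unique shortest element of $P'p_i$. The rules for the walls leave two cases.
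\begin{itemize}
\item[-] The wall is $z^\eps$. Then $h_i$ is a power of $x$, and either $q_i=1$ or its first letter $t^{\pm1}$ is $t$.
\item[-] The wall is $u_\eps$. Then $h_i$ is a power of $y$, and the first letter $t^{\pm1}$ of $q_i$ is $t^{-1}$.
\end{itemize}
The coset $Jp_i$ determines $q_i$, hence the case, and it determines the image of $h_i$ in $\Z$, hence $h_i$. So the $p_i$, for $i\geq1$, belong to a fixed set of representatives of the right cosets of $J$, which contains $1$. Moreover, the rules exclude $p_i=1$ with $\eps_{i+1}=-\eps_i$. By the normal form theorem for HNN extensions [Lyndon Schupp 1977], the element of $\Gamma$ determines the $\eps_i$ and the $p_i$, and thus the trace.

The system is therefore convergent and presents $\Gamma$. Proposition~\ref{homology} gives $e_3=\infty$, which proves the last assertion.
\end{proof}

\section*{Comments and future directions}

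Theorem~\ref{words} separates quantum circuits from classical reversible ones: convergent word rewriting has singly exponential size for the latter and doubly exponential size for the former. The lower bound does not depend on the generators or on the termination order. On four qubits, it already puts Knuth-Bendix completion of gate words out of practical reach. It does not apply to algorithms that compute normal forms with a prescribed strategy.

The existence of an unrestricted finite convergent $3$-polygraph for $\CT$ is not settled here. By theorem~\ref{polygraphs}, almost all the gates of some of its essential branchings would have to lie in indices. Proposition~\ref{wild} shows that large indices can carry homology, even in a group. So a complete negative answer needs more than a general homological bound for convergent systems.

Two questions remain for a fixed number of qubits. The first is to close the gap between the exponents $n2^n$ and $n4^n$. The second is whether $G_n$ itself has a finite convergent presentation. The system of section~\ref{upper} presents the universal group of a connected groupoid with $h$ objects, that is, the free product of $G_n$ with a free group of rank $h-1$.

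Finally, theorem~\ref{euler} applies to any gate set whose groups are arithmetic, and the volume formula is available for all of them. Calculi that both create and discard ancillas are different: their circuits on $n$ wires no longer form a trace monoid, and the present method does not cover them.

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{D. Anick}, \emph{On the homology of associative algebras}. Transactions of the American Mathematical Society 296, 641-659, 1986.

\textsc{X. Bian} and \textsc{Y. Feng}, \emph{Normal forms and complete relations for circuits in Agda}. arXiv:2611.40581, 2026.

\textsc{X. Bian} and \textsc{P. Selinger}, \emph{Generators and relations for 2-qubit Clifford+$T$ operators}. Electronic Proceedings in Theoretical Computer Science 394, 13-28, 2023.

\textsc{R. Bott}, \emph{An application of the Morse theory to the topology of Lie-groups}. Bulletin de la Soci\'et\'e Math\'ematique de France 84, 251-281, 1956.

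\textsc{K. Brown}, \emph{The geometry of rewriting systems: a proof of the Anick-Groves-Squier theorem}. MSRI Publications 23, 137-163, 1992.

\textsc{A. Burroni}, \emph{Higher-dimensional word problems with applications to equational logic}. Theoretical Computer Science 115(1), 1993.

\textsc{P. Dehornoy} and \textsc{Y. Guiraud}, \emph{Quadratic normalization in monoids}. International Journal of Algebra and Computation 26, 935-972, 2016.

\textsc{V. Diekert}, \emph{Combinatorics on traces}. Lecture Notes in Computer Science 454, 1990.

\textsc{B. Giles} and \textsc{P. Selinger}, \emph{Exact synthesis of multiqubit Clifford+$T$ circuits}. Physical Review A 87, 032332, 2013.

\textsc{Y. Guiraud}, \emph{Termination orders for 3-dimensional rewriting}. Journal of Pure and Applied Algebra 207, 341-371, 2006.

\textsc{Y. Guiraud} and \textsc{P. Malbos}, \emph{Higher-dimensional categories with finite derivation type}. Theory and Applications of Categories 22, 420-478, 2009.

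\textsc{M. Ikebuchi}, \emph{A lower bound of the number of rewrite rules obtained by homological methods}. Logical Methods in Computer Science 18(3), 2022.

\textsc{C. Ingalls}, \textsc{B. Jordan}, \textsc{A. Keeton}, \textsc{A. Logan} and \textsc{Y. Zaytman}, \emph{The Clifford-cyclotomic group and Euler-Poincar\'e characteristics}. Canadian Mathematical Bulletin 64, 651-666, 2021.

\textsc{V. Kliuchnikov} and \textsc{S. Sch\"onnenbeck}, \emph{Multi-qubit circuit synthesis and Hermitian lattices}. arXiv:2405.19302, 2024.

\textsc{Y. Lafont}, \emph{Towards an algebraic theory of Boolean circuits}. Journal of Pure and Applied Algebra 184, 257-310, 2003.

\textsc{J. Lagarias}, \textsc{H. Lenstra} and \textsc{C. Schnorr}, \emph{Korkin-Zolotarev bases and successive minima of a lattice and its reciprocal lattice}. Combinatorica 10, 333-348, 1990.

\textsc{P. Le Chenadec}, \emph{Canonical forms in finitely presented algebras}. Pitman, 1986.

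\textsc{R. Lyndon} and \textsc{P. Schupp}, \emph{Combinatorial group theory}. Springer, 1977.

\textsc{P. Malbos} and \textsc{S. Mimram}, \emph{Homological computations for term rewriting systems}. Formal Structures for Computation and Deduction, LIPIcs 52, 2016.

\textsc{K. Matsumoto} and \textsc{K. Amano}, \emph{Representation of quantum circuits with Clifford and $\pi/8$ gates}. arXiv:0806.3834, 2008.

\textsc{A. Mohammadi} and \textsc{A. Salehi Golsefidy}, \emph{Discrete subgroups acting transitively on vertices of a Bruhat-Tits building}. Duke Mathematical Journal 161, 483-544, 2012.

\textsc{G. Prasad}, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}. Publications Math\'ematiques de l'IH\'ES 69, 91-117, 1989.

\textsc{J.-P. Serre}, \emph{Cohomologie des groupes discrets}. Annals of Mathematics Studies 70, 77-169, 1971.

\textsc{C. Squier}, \emph{Word problems and a homological finiteness condition for monoids}. Journal of Pure and Applied Algebra 49, 201-217, 1987.

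\textsc{J. Stallings}, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}. American Journal of Mathematics 85, 541-543, 1963.

\textsc{J. \'Swi\k{a}tkowski}, \emph{Regular path systems and (bi)automatic groups}. Geometriae Dedicata 118, 23-48, 2006.

\end{document}
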